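\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\veps}{\varepsilon}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\so}{\varnothing}

\title{Exact survival asymptotics for near-critical\\ predator-prey dynamics on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the chase-escape process on a Galton-Watson tree as the infection rate $\lambda$ decreases to its critical value $\lambda_1$. The survival probability is equivalent to $Ce^{-\kappa/\sqrt{\lambda-\lambda_1}}$ for some $C>0$ if and only if the offspring variable satisfies $\dE[N\log_+^3N]<\infty$. For every offspring law with finite mean, we describe its decay through a Dirichlet eigenvalue, and we prove that the ratio of the quenched to the annealed probability converges almost surely to the martingale limit of the tree. We also obtain exact equivalents for the birth-and-assassination process and for non-lattice branching random walks killed below a line.
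\end{abstract}

\section{Introduction}

In the \emph{chase-escape process}, preys invade the empty vertices of a graph while predators invade the vertices held by preys. Kordzakhia \cite{Kord} located its phase transition on regular trees. Its large degree limit is the \emph{birth-and-assassination (BA) process} of Aldous and Krebs \cite{AK}. For both models, Bordenave \cite{Bor} estimated the survival probability near the critical point up to a polynomial factor. We remove this factor, find the exact range of validity of the resulting formula, and describe what happens outside that range.

\paragraph{Chase-escape process on a Galton-Watson tree}

Let $T$ be a Galton-Watson tree with root $\so$ and offspring variable $N$. Our only standing assumption is
$$d=\dE N\in(1,\infty).$$
Each vertex is susceptible, infected (a prey) or recovered (a predator). An infected vertex infects each susceptible neighbor at rate $\lambda$, and a recovered vertex makes each infected neighbor recover at rate $1$. Initially the root is infected, an extra vertex attached to the root is recovered, and the rest of the tree is susceptible. The process \emph{survives} if infected vertices are present at all times. We write $\theta_T(\lambda)$ for the survival probability given $T$, and $\theta(\lambda)=\dE\,\theta_T(\lambda)$. In the notation of \cite{Bor}, these are $1-q_T(\lambda)$ and $1-q(\lambda)$. Set
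$$
\lambda_1=2d-1-2\sqrt{d(d-1)},\qquad \kappa=\frac{\pi(1-\lambda_1)}{2(d(d-1))^{1/4}} .
$$
It is proved in \cite{Bor} that $\theta(\lambda)>0$ if and only if $\lambda>\lambda_1$. Moreover, by \cite[Theorem 1.2]{Bor}, if $\dE N^2<\infty$ then for $\lambda_1<\lambda<1$,
\begin{equation}\label{eq:Bor}
c_0(\lambda-\lambda_1)^{3/2}\le\theta(\lambda)\,e^{\kappa/\sqrt{\lambda-\lambda_1}}\le c_1 .
\end{equation}
Kortchemski \cite{Kort} later sharpened the results of \cite{Bor} on the total progeny, but we know of no improvement of \eqref{eq:Bor}.

Our first theorem closes the gap in \eqref{eq:Bor} under the optimal moment condition. Let $p>0$ be the probability that $T$ is infinite, and put
\begin{equation}\label{eq:hf}
h(x)=1-\dE(1-x)^N,\qquad f(x)=\frac{h(x)-x}{d-1}.
\end{equation}
We will check that the problem
\begin{equation}\label{eq:Gamma0}
\Gamma'=2-f/\Gamma\ \text{ on }(0,p),\qquad \Gamma(p-)=f(p-)/2,
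\end{equation}
has a unique positive solution, that $\Gamma(x)<x$, and that the following limit exists:
\begin{equation}\label{eq:A}
A=\lim_{x\downarrow0}\,(x-\Gamma(x))\exp\Big(\frac{x}{x-\Gamma(x)}\Big)\in[0,\infty).
\end{equation}

\begin{theorem}\label{th:main}
We have
$$
\lim_{\lambda\downarrow\lambda_1}\theta(\lambda)\,e^{\kappa/\sqrt{\lambda-\lambda_1}}=\frac{1-\lambda_1}{2\lambda_1}\,A ,
$$
and $A>0$ if and only if $\dE[N\log_+^3N]<\infty$.
\end{theorem}

The proof starts from the differential equation derived in \cite{Bor}. Instead of comparing it with linear equations, we use an exact identity. For the binary tree, the equation is that of branching Brownian motion with absorption, for which an exact equivalent was proved probabilistically by Berestycki, Berestycki and Schweinsberg \cite{BBS}. A condition of $N\log^3N$ type also appears in the work of Buraczewski, Iksanov and Mallein \cite{BIM} on the derivative martingale.

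When $A=0$, Theorem \ref{th:main} does not say how small $\theta(\lambda)$ is. To treat all offspring laws at once, we introduce the potential
$$
V(s)=\frac{d-e^sh(e^{-s})}{d-1},\qquad s\ge0,
$$
which decreases to $0$, and the Dirichlet eigenvalue
$$
\cE(\ell)=\min\Big\{\int_0^\ell(\phi'^2+V\phi^2):\ \phi\in H^1_0(0,\ell),\ \int_0^\ell\phi^2=1\Big\}.
$$

\begin{theorem}\label{th:spec}
As $\lambda\downarrow\lambda_1$,
$$
\lambda-\lambda_1\sim\frac{\kappa^2}{\pi^2}\,\cE\Big(\log\frac1{\theta(\lambda)}\Big).
$$
\end{theorem}

\begin{corollary}\label{cor:tails}
Let $\Pi(s)=\dE[N\IND(N>e^s)]/(d-1)$, let $c>0$, and let $\lambda\downarrow\lambda_1$.
\begin{itemize}
\item[(i)] We have $-\log\theta(\lambda)\sim\kappa/\sqrt{\lambda-\lambda_1}$ if and only if $s^2\Pi(s)\to0$ as $s\to\infty$.
\item[(ii)] If $\Pi(s)\sim cs^{-2}$, then $-\log\theta(\lambda)\sim j\kappa/(\pi\sqrt{\lambda-\lambda_1})$, where $j$ is the first positive zero of the Bessel function $J_{\sqrt{c+1/4}}$.
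\item[(iii)] If $\Pi(s)\sim cs^{-\alpha}$ with $0<\alpha<2$, then $-\log\theta(\lambda)\sim\big(c\kappa^2/(\pi^2(\lambda-\lambda_1))\big)^{1/\alpha}$.
\end{itemize}
\end{corollary}

Part (i) parallels Mallein's criterion \cite{Mal} for the consistent maximal displacement of a branching random walk. A similar trichotomy was found by Bouin and Henderson \cite{BH} for the delay of Fisher-KPP fronts with a logarithmically singular nonlinearity.

So far we have averaged over the tree. Let $Z_n$ be the size of generation $n$ and $W=\lim_n Z_n/d^n$. By the Kesten-Stigum Theorem \cite{AN}, if $\dE[N\log_+N]<\infty$ then $\dE W=1$ and $W>0$ a.s.\ on the event that $T$ is infinite. Otherwise $W=0$ a.s.

\begin{theorem}\label{th:quenched}
For almost every $T$,
$$
\lim_{\lambda\downarrow\lambda_1}\frac{\theta_T(\lambda)}{\theta(\lambda)}=W .
$$
In particular, if $\dE[N\log_+^3N]<\infty$ then, a.s.\ on the event that $T$ is infinite,
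$$
\theta_T(\lambda)\sim\frac{1-\lambda_1}{2\lambda_1}\,A\,W\,e^{-\kappa/\sqrt{\lambda-\lambda_1}} .
$$
\end{theorem}

For Bernoulli percolation, the same factor $W$ was obtained under moment assumptions by Michelen, Pemantle and Rosenberg \cite{MPR} and by Michelen \cite{Mic}. As in \cite{Mic}, we compare $\theta_T$ with a sum of independent variables indexed by an intermediate generation.

It is remarked in \cite{Bor} that the proof of \eqref{eq:Bor} does not seem to cover all trees that have growth rate $d$ and are lower $d$-ary, a class which contains almost every infinite Galton-Watson tree. In fact the estimate fails in that class. If $\Pi(s)\sim cs^{-3/2}$, then almost every infinite realization has $Z_n\asymp d^n$, while $-\log\theta_T(\lambda)\asymp(\lambda-\lambda_1)^{-2/3}$.

\paragraph{The birth-and-assassination process}

Here every living individual gives birth at rate $\lambda$. The ancestor dies after an exponential time of mean $1$, and any other individual dies an independent exponential time of mean $1$ after its parent. The survival probability $\theta_{\rm BA}(\lambda)$ is positive for $\lambda>1/4$ \cite{AK}. With $\omega=\sqrt{\lambda-1/4}$, it is shown in \cite{Bor} that $\theta_{\rm BA}(\lambda)e^{\pi/(2\omega)}$ lies between $c_0\omega^3$ and $c_1\omega^{-1}$.

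\begin{theorem}\label{th:BA}
Let $A_{\rm BA}$ be given by \eqref{eq:Gamma0}--\eqref{eq:A} with $f(x)=1-e^{-x}$ and $p=\infty$. Then $A_{\rm BA}>0$ and, as $\lambda\downarrow1/4$,
$$
\theta_{\rm BA}(\lambda)\sim2A_{\rm BA}\exp\Big(-\frac{\pi}{2\sqrt{\lambda-1/4}}\Big).
$$
\end{theorem}

\paragraph{General clocks and killed branching random walks}

Without exponential clocks there is no differential equation, but both models are still encoded by killed branching random walks \cite{Kort}. Our last result is stated in that generality.

Let $(X_i,\xi_i)_{1\le i\le N}$ be a random family in $\dR\times\dR_+$. It may have any dependence, and $N$ may now be infinite. For $\tau\ge0$, consider the branching random walk in which the displacements of the children of a particle are distributed as $X_i^\tau=X_i+\tau\xi_i$, $1\le i\le N$. Let $\rho_\tau(x)$ be the probability that, starting from one particle at $x$, some infinite line of descent stays in $[0,\infty)$. Put $m_\tau(\zeta)=\dE\sum_ie^{\zeta X^\tau_i}$. We assume that for some $b>0$ and $0<\eta<\min(b,1)$,
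\begin{gather}
\dE\Big(\sum_ie^{\zeta X_i^\eta}\Big)^{1+\eta}<\infty\quad\text{for }\zeta=b\pm\eta,\label{H1}\\
m_0(b)=1,\quad m_0'(b)=0,\quad\sigma^2:=m_0''(b)>0,\quad\nu:=\dE\sum_i\xi_ie^{bX_i}>0.\label{H2}
\end{gather}
The two equalities express that $\tau=0$ is critical. Let $(S_n)$ be the centered random walk with $S_0=0$ and $\dE\phi(S_1)=\dE\sum_ie^{bX_i}\phi(X_i)$. We call it \emph{lattice} if $S_1\in\Delta\dZ$ a.s.\ for some $\Delta>0$. Let $U(x)$ be the mean number of its strict descending ladder heights in $[-x,0]$, the origin included.

\begin{theorem}\label{th:BRW}
Assume \eqref{H1}--\eqref{H2}, and set $\kappa_*=\pi\sigma\sqrt{b/(2\nu)}$. As $\tau\downarrow0$,
$$\log\rho_\tau(0)=-\kappa_*/\sqrt\tau+O(1).$$
In the non-lattice case, there is $C_*\in(0,\infty)$ such that for every $x\ge0$,
$$
\rho_\tau(x)\sim C_*\,U(x)e^{bx}\,e^{-\kappa_*/\sqrt\tau}.
$$
\end{theorem}

The choice $\xi_i=1$ corresponds to killing below a line. For that problem, Gantert, Hu and Shi \cite{GHS} proved that $\log\rho_\tau(0)\sim-\kappa_*/\sqrt\tau$. B\'erard and Gou\'er\'e \cite{BG} obtained an error $O(|\log\tau|)$ for binary branching with bounded steps. They noted that the error is bounded above, and suspected that it is $O(1)$, in line with the non-rigorous analysis of Derrida and Simon \cite{DS}. Theorem \ref{th:BRW} confirms this. We do not claim that \eqref{H1} is optimal, nor that an equivalent holds in the lattice case.

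To return to predators and preys, take $X_i=D-\xi_i/\lambda_c$ and $\tau=1/\lambda_c-1/\lambda$, where $D\ge0$ is a recovery time independent of $(N,(\xi_i))$. For the chase-escape process the $\xi_i$ are positive, i.i.d.\ and independent of $N$, and we assume that $N$ has a moment of order greater than $1$. For the BA process they are the points of a unit Poisson process on $\dR_+$. Suppose that $\lambda_c$ is such that $m_0$ has minimum $1$, attained at an interior point $b>0$ of its domain. Then \eqref{H1}--\eqref{H2} hold. In the non-lattice case, the probability that infinitely many vertices get infected is therefore equivalent to $C_*\exp(-\lambda_c\kappa_*/\sqrt{\lambda-\lambda_c})$.

Section \ref{sec:ode} proves Theorems \ref{th:main} and \ref{th:BA}. Section \ref{sec:spec} proves Theorem \ref{th:spec} and its corollary, and Section \ref{sec:quenched} proves Theorem \ref{th:quenched}. Section \ref{sec:BRW}, on Theorem \ref{th:BRW}, can be read separately. The letter $C$ denotes constants which do not depend on $\lambda$ or $\tau$ and may change from line to line.

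\section{Proofs of Theorems \ref{th:main} and \ref{th:BA}}\label{sec:ode}

\subsection{A common differential equation}

We recall the equations of \cite{Bor} and bring them to a single form. Attach to each vertex $x$ independent exponential variables $\xi_x$ and $D_x$ of rates $\lambda$ and $1$. The root stays infected for a time $L_\so=D_\so$. If $x$ is infected for a time $L_x$, then a child $y$ gets infected if and only if $\xi_y\le L_x$, and in that case $L_y=L_x-\xi_y+D_y$. The mean number of recoveries before time $t$ is at most $\sum_nd^nt^n/n!<\infty$. Hence, a.s., the process survives if and only if infinitely many vertices get infected. Rescaling the $\xi_x$ shows that $\theta_T$ is non-decreasing in $\lambda$.

Let $\lambda_1<\lambda<1$, and let $S(t)$ be the annealed survival probability given $L_\so=t$. Define
$$
Kg(t)=\dE\big[g(t-\xi+D)\IND(\xi\le t)\big]=\lambda e^{-\lambda t}\int_0^te^{(1+\lambda)y}\int_y^\infty g(s)e^{-s}\,ds\,dy ,
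$$
and $\bar v=KS$. The branching property gives $S=h(\bar v)$, and $\theta=\dE S(D)$. Differentiating twice,
$$
\bar v''-(1-\lambda)\bar v'+\lambda(h(\bar v)-\bar v)=0,\qquad \bar v(0)=0,\quad\bar v'(0)=\lambda\theta .
$$
The function $\bar v$ is non-decreasing. Its limit is a positive fixed point of $h$, hence equals $p$, and $\bar v<p$ by uniqueness for the differential equation. Put
$$
b=\frac{1-\lambda}2,\qquad a=1+\veps^2=\frac{\lambda(d-1)}{b^2},\qquad v(t)=\bar v(t/b).
$$
Then
\begin{equation}\label{eq:ode}
v''-2v'+af(v)=0,\qquad v(0)=0,\quad v'(0)=\lambda\theta/b .
\end{equation}
Since $(1-\lambda)^2\veps^2=(\lambda-\lambda_1)\big(\lambda_1+4\sqrt{d(d-1)}-\lambda\big)$, we have
\begin{equation}\label{eq:eps}
\frac\pi\veps=\frac{\kappa}{\sqrt{\lambda-\lambda_1}}+O\big(\sqrt{\lambda-\lambda_1}\big).
\end{equation}

For the BA process with $\lambda>1/4$, let $e^{-\bar v(t)}$ be the extinction probability when the ancestor dies at time $t$. The exponential formula for Poisson processes gives \cite[Section 2.1]{Bor}
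$$
\bar v(t)=\lambda\int_0^te^y\int_y^\infty(1-e^{-\bar v(s)})e^{-s}\,ds\,dy .
$$
Thus $v(t)=\bar v(2t)$ satisfies \eqref{eq:ode} with $\theta=\theta_{\rm BA}$, $f(x)=1-e^{-x}$, $b=1/2$ and $a=1+\veps^2=4\lambda$. In this case we set $p=\infty$.

We treat both models together and assume from now on that $0<\veps\le1$. On $(0,p)$, the function $f$ is smooth and strictly concave, with $0<f\le1$. Also $f(0)=0$ and $f'(0)=1$. Therefore
$$R(x)=1-f(x)/x$$
satisfies $R(0+)=0$ and $R'>0$. For the chase-escape process, $V(s)=R(e^{-s})$. As $v$ grows at most linearly, \eqref{eq:ode} gives
\begin{equation}\label{eq:vprime}
v'(t)=a\int_0^\infty e^{-2s}f(v(t+s))\,ds\in(0,1],
\end{equation}
and $v$ is an increasing bijection from $[0,\infty)$ to $[0,p)$. Let
$$
w=e^{-t}v,\qquad u=\frac{w'}w=\frac{v'}v-1>-1 .
$$
Then
\begin{equation}\label{eq:riccati}
w''=(aR(v)-\veps^2)w,\qquad u'=-k,\quad\text{where }k=u^2+\veps^2-aR(v).
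\end{equation}

\begin{lemma}\label{le:u}
We have $k>0$, and $u$ decreases from $+\infty$ to $-1$. For all $t>0$, $u(t)\le1/t$ and $v(t)\le v'(0)te^t$.
\end{lemma}

\begin{proof}
By \eqref{eq:riccati}, $(w^2k)'=-aw^2R'(v)v'<0$. If $k(t)\le0$ for some $t$, then $u$ increases after $t$. Then $v'/v$ is bounded below by a positive constant, which contradicts \eqref{eq:vprime}. For the same reason the limit of $u$ is $-1$.

Let $t_0$ be the zero of $u$. On $(0,t_0)$ we have $aR(v)\le aR(v(t_0))<\veps^2$, so that $(1/u)'=k/u^2\ge1$. Hence $u(t)\le1/t$ for all $t>0$, which means that $w(t)/t$ is non-increasing.
\end{proof}

\subsection{An exact identity}

We take $x=v(t)\in(0,p)$ as the variable, and write $u_\veps(x)=u(t)$ and $\Gamma_\veps(x)=v'(t)=x(1+u_\veps(x))$. Define
$$
H_\veps(x)=\log x+\frac12\log\big(u_\veps(x)^2+\veps^2\big)+\int_{-\infty}^{u_\veps(x)}\frac{dz}{z^2+\veps^2}.
$$
This quantity would be constant if $f$ were linear.

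\begin{lemma}\label{le:identity}
For $0<x<p$,
\begin{equation}\label{eq:identity}
\log v'(0)+\frac\pi\veps=H_\veps(x)-a\int_0^x\frac{R(z)}{u_\veps(z)^2+\veps^2}\,\frac{dz}z .
\end{equation}
Moreover $v'(0)\le e^{4-\pi/\veps}$ and, for $0<x<\min(p,1)$,
\begin{equation}\label{eq:dom}
\big(u_\veps(x)^2+\veps^2\big)^{-1/2}\le8+2\log(1/x).
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:riccati} reads $x(1+u_\veps)u_\veps'=aR-u_\veps^2-\veps^2$. Therefore
\begin{equation}\label{eq:Hprime}
H_\veps'=\frac1x+\frac{(1+u_\veps)u_\veps'}{u_\veps^2+\veps^2}=\frac{aR}{x(u_\veps^2+\veps^2)}>0 .
\end{equation}
As $x\downarrow0$, $u_\veps(x)\to\infty$ and $xu_\veps(x)\to v'(0)$. So $H_\veps(0+)=\log v'(0)+\pi/\veps$, and \eqref{eq:identity} follows.

If $u_\veps(x)\le-1/2$, then $H_\veps(x)\le\log x+3$. At the point where $u_\veps(x)=-1/2$, we have $x=2\Gamma_\veps(x)\le2$. Since $H_\veps$ is increasing, $H_\veps\le4$ on $(0,\min(p,1))$. This gives the bound on $v'(0)$.

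Finally, let $r$ be the left-hand side of \eqref{eq:dom} and $y$ the integral in the definition of $H_\veps(x)$. Then $u_\veps(x)=-\veps\cot(\veps y)$, so $r=\sin(\veps y)/\veps\le y$. Thus $4\ge\log x-\log r+r\ge\log x+r/2$.
\end{proof}

\subsection{The critical trajectory}

\begin{lemma}\label{le:limit}
Problem \eqref{eq:Gamma0} has a unique positive solution $\Gamma$. It satisfies $\Gamma(x)<x$, and $\Gamma_\veps\to\Gamma$ pointwise as $\veps\downarrow0$. For the chase-escape process, $\theta$ is continuous in $\lambda$ on the range $0<\veps\le1$.
\end{lemma}

\begin{proof}
By \eqref{eq:ode} and \eqref{eq:vprime}, $\Gamma_\veps$ is a positive solution of
$$
G'=2-af/G\ \text{ on }(0,p),\qquad G(p-)=af(p-)/2 .
$$
Let $G$ and $\tilde G$ be positive solutions with parameters $a\ge\tilde a\ge1$. Wherever $G<\tilde G$, we have $(G-\tilde G)'<0$. So if $G-\tilde G$ were negative somewhere, it would have a negative limit at $p$, which is impossible. Thus $G\ge\tilde G$. This gives uniqueness, and shows that $\Gamma_\veps$ decreases to a limit $\Gamma$ as $\veps\downarrow0$.

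By \eqref{eq:vprime}, $\Gamma_\veps(x)\ge\frac12(1-e^{-2\delta})\min_{[x,x+\delta]}f$ whenever $x+\delta<p$. Hence $\Gamma$ is locally bounded away from $0$, and we may pass to the limit in the integrated equation. The boundary condition follows from $0<\Gamma\le\Gamma_\veps$ for the chase-escape process, and from $f/2\le\Gamma_\veps\le a/2$ for the BA process.

The function $u_0(x)=\Gamma(x)/x-1$ is non-increasing, by Lemma \ref{le:u}. Suppose that $u_0(x)>0$. By the same lemma, the time $t$ at which $v(t)=x$ is at most $1/u_0(x)$, and $x\le v'(0)te^t$. This is absurd, since $v'(0)\to0$. So $u_0\le0$. If $u_0(x)=0$, then $\Gamma(z)=z$ on $(0,x]$, which forces $f(z)=z$ there and contradicts strict concavity. Hence $\Gamma(x)<x$.

For the last claim, $G\ge\tilde G$ implies $(G-\tilde G)'\ge-(a-\tilde a)f/G=-(1-\tilde a/a)(2-G')$. Integrating over $(0,p)$ gives $0\le G(0)-\tilde G(0)\le3(a-\tilde a)$. It remains to recall that $\Gamma_\veps(0)=\lambda\theta/b$.
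\end{proof}

\subsection{End of the proofs}

Set $r_0(x)=-1/u_0(x)=x/(x-\Gamma(x))>1$. By Lemma \ref{le:limit}, as $\veps\downarrow0$,
$$
H_\veps(x)\to H_0(x)=\log x-\log r_0(x)+r_0(x).
$$
The computation \eqref{eq:Hprime} gives $H_0'=Rr_0^2/x>0$. Hence the limit \eqref{eq:A} exists, and $\log A=H_0(0+)$.

\begin{proposition}\label{pr:A}
As $\veps\downarrow0$, $v'(0)e^{\pi/\veps}\to A$. Moreover $A>0$ if and only if
\begin{equation}\label{eq:int}
\int_{0+}R(x)\log^2(1/x)\,\frac{dx}x<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Assume \eqref{eq:int}, and fix $x<\min(p,1)$. By \eqref{eq:dom} and dominated convergence, the right-hand side of \eqref{eq:identity} tends to the finite limit $H_0(x)-\int_0^xH_0'=\log A$.

Conversely, assume that $A>0$. Then $r_0-\log r_0=\log(1/x)+O(1)$ as $x\downarrow0$, so $r_0\sim\log(1/x)$. Since $H_0'$ is integrable at $0$, \eqref{eq:int} holds.

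If \eqref{eq:int} fails, we thus have $A=0$. By \eqref{eq:identity}, $\limsup v'(0)e^{\pi/\veps}\le e^{H_0(x)}$ for every $x$, and we let $x\downarrow0$.
\end{proof}

For the BA process, $R(x)\le x/2$, so \eqref{eq:int} holds. Since $\theta_{\rm BA}=v'(0)/(2\lambda)$ and $\veps=2\sqrt{\lambda-1/4}$, Theorem \ref{th:BA} follows.

For the chase-escape process, we use that for integers $n\ge0$ and $0<x\le1$,
$$
(n-1/x)_+\le n-\frac{1-(1-x)^n}x\le\min(n,n^2x).
$$
Take $n=N$, $x=e^{-s}$ and expectations. For every $0<\delta<1$, we get
\begin{equation}\label{eq:VPi}
(1-e^{-\delta s})\,\Pi((1+\delta)s)\le V(s)\le\Pi((1-\delta)s)+\frac d{d-1}e^{-\delta s}.
\end{equation}
So \eqref{eq:int} is equivalent to $\int_0^\infty s^2\Pi(s)\,ds<\infty$, that is, to $\dE[N\log_+^3N]<\infty$. Theorem \ref{th:main} now follows from Proposition \ref{pr:A}, \eqref{eq:ode} and \eqref{eq:eps}. \qed

\section{Proof of Theorem \ref{th:spec}}\label{sec:spec}

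\subsection{Logarithmic coordinates}

We now view $u$ and $w$ as functions of $s=\log(1/v(t))>0$, and denote derivatives in $s$ by dots. Since $ds/dt=-(1+u)$, equation \eqref{eq:riccati} and Lemma \ref{le:u} give
\begin{equation}\label{eq:abel}
(1+u)\dot u=u^2+\veps^2-aV>0,\qquad(1+u)\dot w=-uw .
\end{equation}
For $z>-1$, let $s(z)$ be the point at which $u=z$. Put $\ell=\log(1/\theta)$, which tends to infinity as $\lambda\downarrow\lambda_1$. We also use
$$\Phi=w^2(u^2+\veps^2).$$
Its derivative in $t$ is $2aR(v)w^2u$. Hence $\Phi$ is largest where $u=0$, and decreases as one moves away from that point in either direction.

\begin{lemma}\label{le:ends}
Fix $0<\eta<1/2$. As $\lambda\downarrow\lambda_1$, we have $s(-\eta)=O(1)$ and $s(\eta)=\ell+O(1)$.
\end{lemma}

\begin{proof}
Choose $s_0>\log(1/p)$ with $V(s_0)\le\eta^2/4$. For $s_0\le s\le s(-\eta)$, \eqref{eq:abel} gives $\dot u\ge\eta^2/2$. Since $u>-1$, it follows that $s(-\eta)\le s_0+2/\eta^2$.

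Let $t$ be the time at which $u=\eta$. By Lemma \ref{le:u}, $v(t)\le v'(0)\eta^{-1}e^{1/\eta}$. For small $\veps$, we also have $v(t)^2\ge\Phi(t)\ge\Phi(0+)=v'(0)^2$. We conclude since $v'(0)=\lambda\theta/b$.
\end{proof}

\subsection{Estimate of the eigenvalue}

Fix $0<\eta<1/2$ and take $\veps<\eta$. Let $\cE_I$ be the lowest Dirichlet eigenvalue of $-d^2/ds^2+V$ on $I=[s(-\eta),s(\eta)]$. Since $I\subset[0,s(\eta)]$ and $V$ is decreasing, $\cE(s(\eta))\le\cE_I\le\cE(|I|)$. By Lemma \ref{le:ends} and Lemma \ref{le:shift} in the appendix,
\begin{equation}\label{eq:EI}
\cE_I\sim\cE(\ell).
\end{equation}
For $\phi=\chi w\in H_0^1(I)$, we have $w\dot\chi=\dot\phi+u\phi/(1+u)$. An integration by parts and \eqref{eq:abel} give the ground state representation
\begin{equation}\label{eq:Q}
\cQ(\phi):=\int_I\Big((1+u)\dot\phi^2+\frac{aV-\veps^2}{1+u}\phi^2\Big)=\int_I(1+u)w^2\dot\chi^2 .
\end{equation}

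\paragraph{Step one: lower bound.} Since $\cQ\ge0$ and $|u|\le\eta$ on $I$,
$$
\cE_I\ge\frac{1-\eta}{1+\eta}\cdot\frac{\veps^2}a .
$$

\paragraph{Step two: upper bound.} Let $M=\int_Iw^2$. On $I$, by \eqref{eq:abel},
$$
\frac d{ds}(uw^2)=\frac{\veps^2-aV-u^2}{1+u}\,w^2\le2\veps^2w^2 .
$$
Integrating from $s(-\veps)$ to $s(\veps)$ yields $w(s(-\veps))^2+w(s(\veps))^2\le2\veps M$. Therefore
$$
\eta^2w(s(\pm\eta))^2\le\Phi(s(\pm\eta))\le\Phi(s(\pm\veps))\le4\veps^3M .
$$
Also $|\dot w|\le w$ on $I$. So the points of $I$ within distance $1$ of $\partial I$ contribute $O(\veps^3M)$ to $\int_Iw^2$. Take $\chi=\min(1,\mathrm{dist}(\cdot,\partial I))$ in \eqref{eq:Q}. Then $\cQ(\phi)=O(\veps^3M)$ and $\int_I\phi^2\sim M$. On the other hand,
$$
\cQ(\phi)\ge\Big((1-\eta)\cE_I-\frac{\veps^2}{1-\eta}\Big)\int_I\phi^2 .
$$
Hence $\cE_I\le(1-\eta)^{-2}\veps^2+O(\veps^3)$.

As $\eta$ is arbitrary, the two steps and \eqref{eq:EI} prove that $\cE(\ell)\sim\veps^2$. By \eqref{eq:eps}, this is Theorem \ref{th:spec}. \qed

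\subsection{Proof of Corollary \ref{cor:tails}}

By Lemma \ref{le:limit}, $\ell$ takes all large values as $\lambda\downarrow\lambda_1$. Since $V$ is decreasing, for $0<\delta<1$,
$$
\frac{\pi^2}{\ell^2}+V(\ell)\le\cE(\ell)\le\frac{\pi^2}{(1-\delta)^2\ell^2}+V(\delta\ell).
$$
So $\ell^2\cE(\ell)\to\pi^2$ if and only if $s^2V(s)\to0$. With \eqref{eq:VPi}, this proves (i). If $\Pi(s)\sim cs^{-\alpha}$, then $V(s)\sim cs^{-\alpha}$ by \eqref{eq:VPi}. For $\alpha<2$, the display gives $\cE(\ell)\sim c\ell^{-\alpha}$, which proves (iii).

Let $\alpha=2$. The number $\ell^2\cE(\ell)$ is the lowest Dirichlet eigenvalue on $(0,1)$ for the potential $\ell^2V(\ell x)$, which converges locally uniformly to $c/x^2$. The eigenvalue converges too. For the upper bound, use compactly supported test functions, which suffice by Hardy's inequality. For the lower bound, extract from the minimizers a subsequence converging weakly in $H_0^1$ and uniformly, and apply Fatou's Lemma. The limiting ground state is $\sqrt x\,J_{\sqrt{c+1/4}}(jx)$, with eigenvalue $j^2$. This proves (ii). \qed

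\section{Proof of Theorem \ref{th:quenched}}\label{sec:quenched}

\subsection{First moment estimates}

Let $\cF_n$ be the $\sigma$-algebra generated by the tree up to generation $n$, and let $|x|$ be the generation of $x$. Let $B_x$ be the event that infinitely many descendants of $x$ get infected, and set
$$
Y_x=\dP(B_x\mid T),\qquad\Sigma_n=\sum_{|x|=n}Y_x .
$$
By the union bound, $Y_x$ is at most the sum of $Y_y$ over the children $y$ of $x$. In particular $\theta_T\le\Sigma_n$. Given $\cF_n$, the variables $Y_x$, $|x|=n$, are i.i.d. Their law depends only on $n$ and $\lambda$, and their mean is $y_n=\dE[K^nS(D)]$.

Put $\gamma=4\lambda/(1+\lambda)^2=\lambda/(1-b)^2$. Since $(1-b)^2=\lambda+b^2$ and $\lambda(d-1)=ab^2$,
\begin{equation}\label{eq:gamma}
\gamma\,\frac{h(x)}x=1+\frac{b^2}{(1-b)^2}\big(\veps^2-aR(x)\big).
\end{equation}
Letting $x\downarrow0$, we see that $d\gamma\ge1$, and that $d\gamma\to1$ as $\lambda\downarrow\lambda_1$.

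\begin{lemma}\label{le:moments}
For $|x|=n\ge1$, we have $\theta\le d^ny_n\le(d\gamma)^{n+1}\theta$ and $Y_x\le C\gamma^n/\sqrt n$.
\end{lemma}

\begin{proof}
The first inequality is $\theta\le\dE\Sigma_n$. Let $g(t)=te^{bt}$. Using $\lambda+b=1-b$, one checks that $Kg=\gamma g$ and $\dE g(D)=\gamma/\lambda$. By Lemma \ref{le:u},
\begin{equation}\label{eq:Sbound}
S\le d\bar v\le d\lambda\theta g .
\end{equation}
Hence $y_n\le d\gamma^{n+1}\theta$.

Next, $Y_x$ is at most the probability that $x$ gets infected, so $Y_x\le\dP(\sum_{i=1}^n(D_i-\xi_i)\ge0)$. We have $\dE e^{b(D-\xi)}=\gamma$. Under the corresponding exponential tilt, $D-\xi$ has characteristic function $(1+z^2/(1-b)^2)^{-1}$. By Fourier inversion, the tilted sum has a density bounded by $1/\sqrt n$. Thus $Y_x\le\gamma^n/(b\sqrt n)$.
\end{proof}

\subsection{Choice of a generation}

Fix $e_0\in(0,p)$, and define $e_j\in(0,p)$ by $h(e_{j+1})=e_j$. By concavity of $h$,
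$$1<e_0/e_1\le e_j/e_{j+1}\le d.$$
The Seneta-Heyde Theorem \cite{Heyde} states that $e_jZ_j$ converges a.s.\ to a finite limit $W'$. The sequence $1/(d^je_j)$ decreases to some $\beta\ge0$, and $W=\beta W'$.

Let $m=m(\lambda)$ be the largest integer with $e_m\ge\theta$. Then $\theta\le e_m\le d\theta$ and $m\asymp\ell$.

\begin{lemma}\label{le:m}
We have $\limsup_{\lambda\downarrow\lambda_1}\gamma^m/e_m\le\beta$. In particular $\gamma^m\le C\theta$.
\end{lemma}

\begin{proof}
Let $s_j=\log(1/e_j)$ and fix $J$. By \eqref{eq:gamma} and $b<1/2$,
$$
\frac{\gamma^m}{e_m}=\frac{\gamma^J}{e_J}\prod_{j=J+1}^m\gamma\,\frac{h(e_j)}{e_j}\le\frac{\gamma^J}{e_J}\exp\Big(\sum_{j=0}^m\big(\veps^2-aV(s_j)\big)_+\Big).
$$
The points $s_0,\dots,s_m$ lie in $[0,\ell]$ and are at least $\Delta=\log(e_0/e_1)$ apart. As $V$ is decreasing, the sum is at most $\Delta^{-1}\int_0^{\ell+\Delta}(\veps^2-aV)_+$.

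By \eqref{eq:abel}, $(\veps^2-aV)_+\le(1+u)\dot u$. So the interval $[s(-\eta),s(\eta)]$ contributes at most $2\eta$ to the integral. By Lemma \ref{le:ends}, the rest contributes $O(\veps^2)$. Since $\eta$ is arbitrary, the sum tends to $0$. Thus $\limsup\gamma^m/e_m\le1/(d^Je_J)$, and we let $J\to\infty$.
\end{proof}

\subsection{End of the proof}

Fix $\delta>0$. By continuity of $\theta$, there is a sequence $\lambda^{(k)}\downarrow\lambda_1$ along which $\ell=\delta k$ for all large $k$. It suffices to prove a.s.\ convergence along each such sequence. Indeed, since $\theta_T$ and $\theta$ are monotone, all limit points of $\theta_T/\theta$ then lie in $[e^{-\delta}W,e^\delta W]$, and we let $\delta\downarrow0$ along a sequence. Below, $\lambda=\lambda^{(k)}$, $k\to\infty$, and $\eta\in(0,1)$ is arbitrary.

\paragraph{Step one: upper bound.}
By Lemmas \ref{le:moments} and \ref{le:m}, a.s.,
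$$
\limsup\frac{Z_my_m}\theta\le\limsup\ d\gamma\,(e_mZ_m)\frac{\gamma^m}{e_m}\le\beta W'=W .
$$
By the same lemmas, the terms of $\Sigma_m$ are at most $M=C\theta/\sqrt m$. Convexity gives $\dE[e^{\eta\Sigma_m/M}\mid\cF_m]\le\exp((e^\eta-1)Z_my_m/M)$. Since $e^\eta-1\le\eta(1+\eta)$,
$$
\dP\big(\Sigma_m>(1+\eta)Z_my_m+\eta\theta\big)\le e^{-\eta^2\sqrt m/C}.
$$
This is summable in $k$. By the Borel-Cantelli Lemma, $\limsup\theta_T/\theta\le W$ a.s.

The theorem follows if $\dE[N\log_+N]=\infty$, so we now assume that this expectation is finite. Then $(Z_j/d^j)$ is uniformly integrable and $\beta>0$. Lemma \ref{le:m} gives $\limsup(d\gamma)^m\le1$, hence $(d\gamma)^m\to1$. We set $n=\lfloor\sqrt\ell\rfloor$.

\paragraph{Step two: the union bound is sharp at generation $n$.}
Let $X$ be the number of $x$ in generation $n$ for which $B_x$ holds. Then
$$0\le\Sigma_n-\theta_T=\dE[X-\IND(X\ge1)\mid T]\le\dE[X(X-1)\mid T].$$
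Condition on $\cF_n$ and on the clocks up to generation $n$. The events $B_x$ are then independent, with probabilities $\pi_x=S(L_x)$ if $x$ gets infected and $\pi_x=0$ otherwise. So the conditional mean of $X(X-1)$ is at most $Z_n\sum_x\pi_x^2$.

By \eqref{eq:Sbound} and $2b\le1-\lambda_1$, we have $S(t)^2\le C\theta^2e^{(1-\lambda_1/2)t}$. Also, $L_x$ is at most a sum of $n+1$ independent exponential variables of mean $1$. Thus $\dE[\pi_x^2\mid\cF_n]\le C\theta^2(2/\lambda_1)^{n+1}$, and
$$
\dE\Big[\frac{\Sigma_n-\theta_T}\theta\,\IND\big(Z_n\le(2d)^n\big)\Big]\le C^{n+1}e^{-\ell}.
$$
This is summable in $k$, and $Z_n\le(2d)^n$ eventually. Hence $(\Sigma_n-\theta_T)/\theta\to0$ a.s.

\paragraph{Step three: lower bound on $\Sigma_n$.}
For $|x|=n$, let $\tilde Y_x=d^nY_x/\theta$. Its mean is at least $1$. We claim that the laws of these variables are uniformly integrable as $k\to\infty$.

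Let $Z'$ be the number of descendants of $x$ in generation $2m$. It has the law of $Z_{2m-n}$. Bounding $Y_x$ by the sum over these descendants, we find
$$
\tilde Y_x\le\frac{d^{2m}y_{2m}}\theta\cdot\frac{Z'}{d^{2m-n}}+\Xi ,
$$
where $\Xi$ is $d^n/\theta$ times a sum of $Z'$ conditionally independent centered variables. By Lemma \ref{le:moments}, $d^{2m}y_{2m}/\theta\to1$. By Lemmas \ref{le:moments} and \ref{le:m},
$$
\dE\,\Xi^2\le C\,\frac{d^{2n}}{\theta^2}\,d^{2m-n}\,y_{2m}\,\gamma^{2m}\le Cd^n\theta\to0 .
$$
The claim follows.

We may thus choose $M_0$ such that $\min(\tilde Y_x,M_0)$ has mean at least $1-\eta$ for all large $k$. Now
$$
\frac{\Sigma_n}\theta\ge d^{-n}\sum_{|x|=n}\min(\tilde Y_x,M_0).
$$
The right-hand side has conditional mean at least $(1-\eta)Z_n/d^n$ given $\cF_n$. Its deviation from that mean has second moment at most $M_0^2d^{-n}$, which is summable in $k$. So $\liminf\Sigma_n/\theta\ge(1-\eta)W$ a.s. Together with the first two steps, this proves the theorem. \qed

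\section{Proof of Theorem \ref{th:BRW}}\label{sec:BRW}

We use here the notation of Theorem \ref{th:BRW}, and write $v=v_\tau=\rho_\tau$. Throughout, $\tau>0$ is small. As in \cite{BD,DS,BG}, the complex roots of $m_\tau=1$ govern the problem. We evaluate the Laplace transform of the equation for $v$ at such a root. This gives an exact relation between the behavior of $v$ near the barrier and its behavior where it is of order $1$. A related use of the transform of the nonlinear term appears in \cite{BBD}.

\subsection{Preliminaries}

By \eqref{H1}, $m_\tau(\zeta)$ is holomorphic in $(\tau,\zeta)$ near $(0,b)$. At that point, $\partial_\tau m=b\nu$, $\partial_\zeta m=0$ and $\partial_\zeta^2m=\sigma^2$. By the Weierstrass Preparation Theorem, the roots of $m_\tau=1$ near $b$ are those of a polynomial $(\zeta-b)^2+a_1(\tau)(\zeta-b)+a_0(\tau)$. Its coefficients are real for real $\tau$, with $a_1=O(\tau)$ and $a_0=2b\nu\tau/\sigma^2+O(\tau^2)$. So there is a root $r_\tau+i\omega$ with $\omega>0$ and
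\begin{equation}\label{eq:root}
r_\tau=b+O(\tau),\qquad\omega^2=\frac{2b\nu}{\sigma^2}\tau+O(\tau^2),\qquad\frac{\pi b}\omega=\frac{\kappa_*}{\sqrt\tau}+o(1).
\end{equation}
On the real line, $m_\tau$ is minimal at a point $b_\tau=b+O(\tau)$, and its minimum is
$$\mu_\tau=1+\sigma^2\omega^2/2+o(\omega^2).$$
Let $(S_n^\tau)$ be the centered random walk with $\dE\phi(S_1^\tau)=\mu_\tau^{-1}\dE\sum_ie^{b_\tau X_i^\tau}\phi(X_i^\tau)$.

Define
$$
\Lambda_\tau g(x)=\dE\sum_ig(x+X_i^\tau),\qquad F_\tau g(x)=1-\dE\prod_i\big(1-g(x+X_i^\tau)\big).
$$
The function $v$ is non-decreasing, vanishes on $(-\infty,0)$, and satisfies $v=F_\tau v\le\Lambda_\tau v$ on $[0,\infty)$. We write $g^+$ for the right-continuous version of a monotone function $g$. Two facts will be used repeatedly.

\begin{itemize}
\item[(a)] Suppose that $0\le g(x)\le Ce^{bx}\IND(x\ge0)$ and $g\le\Lambda_0g$ on $[0,\infty)$. Then $g=0$. Indeed, $e^{-bx}g(x)$ is bounded and subharmonic for $(S_n)$ on $[0,\infty)$, and the walk a.s.\ leaves this set.
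\item[(b)] Let $g_\tau$ be non-decreasing functions with $0\le g_\tau(x)\le Ce^{\zeta x}$ for some fixed $\zeta\in[b-\eta,b+\eta]$. Suppose that $g_\tau\to g$ pointwise along a sequence $\tau\downarrow0$. Since $\xi_i\ge0$, Fatou's Lemma and \eqref{H1} give
$$
\Lambda_0g\le\liminf\Lambda_\tau g_\tau\le\limsup\Lambda_\tau g_\tau\le\Lambda_0g^+ .
$$
For a.e.\ $x$, a.s.\ no $x+X_i$ is a discontinuity of $g$. So $\Lambda_\tau g_\tau\to\Lambda_0g$ a.e.\ and, if $g_\tau\le1$, $F_\tau g_\tau\to F_0g$ a.e.
\end{itemize}

Since $S_1$ is centered and non-degenerate, $\dP(\exists i:X_i\ge c)\ge c$ for some $c>0$. Hence $v(x)\ge c\,v(x+c)$ for $x\ge0$, and by iteration
\begin{equation}\label{eq:harnack}
v(x+z)\le C_z\,v(x),\qquad x,z\ge0 .
\end{equation}
By convexity of $m_0$, $\dE N>1$. So the function $h$ of \eqref{eq:hf} has a unique positive fixed point $p$, and $h(z)>z$ on $(0,p)$.

\begin{lemma}\label{le:basic}
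We have $v(0)>0$ and $v(+\infty)=p$. For every $x$, $v_\tau(x)\to0$ as $\tau\downarrow0$.
\end{lemma}

\begin{proof}
Start the walk at $0$ without killing. The mean number of particles of generation $n$ in $[0,\sqrt n]$ is at least $\mu_\tau^ne^{-b_\tau\sqrt n}\dP(0\le S_n^\tau\le\sqrt n)$, which tends to infinity. So for some $n$ and $x$, the mean number of such particles whose ancestors all lie above $-x$ exceeds $1$. Comparison with a Galton-Watson process gives $v(x)>0$, and then $v(0)>0$ by \eqref{eq:harnack}. Letting $x\to\infty$ in $v=F_\tau v$ shows that $v(+\infty)$ is a fixed point of $h$.

As $\tau\downarrow0$, $v_\tau$ decreases to some $g$. By (b), $g\le\Lambda_0g^+$. Taking right limits, $g^+\le\Lambda_0g^+$, and $g^+=0$ by (a).
\end{proof}

Consequently
$$L=L_\tau=\inf\{x:v(x)\ge p/2\}$$
is finite and tends to infinity as $\tau\downarrow0$.

\subsection{A priori bounds}

\begin{lemma}\label{le:apriori}
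For each $\delta\in(0,\eta]$ there is $C$ such that, for all small $\tau$,
$$
v(x+z)\le C\,v(x)\,e^{bz+\delta|z|},\qquad0\le x\le L,\ z\in\dR .
$$
\end{lemma}

\begin{proof}
In the lattice case, let $\Delta$ be maximal such that $S_1\in\Delta\dZ$ a.s. Otherwise let $\Delta=1$. We claim that $v(x+\Delta)/v(x)\to e^{b\Delta}$ along any sequence of pairs $(\tau,x)$ with $\tau\to0$, $x\to\infty$ and $L-x\to\infty$.

By Helly's Theorem and \eqref{eq:harnack}, we may assume that $v(L+\cdot)\to G$ and $v(x+\cdot)/v(x)\to g$ pointwise, with $g$ finite. Keeping finitely many children in $F_\tau v$ and using Fatou's Lemma, we get $G\ge F_0G\ge h(G(-\infty))$. As $G(-\infty)\le p/2$, this forces $G(-\infty)=0$. Therefore $v(x)\to0$. The same argument, after division by $v(x)$, now gives $g\ge\Lambda_0g$ on $\dR$.

Thus $e^{-bS_n}g(S_n)$ is a non-negative supermartingale, and it converges a.s. The walk is recurrent. In the lattice case it visits $0$ and $\Delta$ infinitely often, so $g(\Delta)=e^{b\Delta}g(0)$. Otherwise it visits every open interval infinitely often. Then $e^{-bz}g(z)$ is constant on the continuity points of $g$, hence everywhere by monotonicity of $g$. Since $g(0)=1$, the claim is proved.

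It follows that for some $x_0$ and all small $\tau$,
$$
e^{(b-\delta)\Delta}\le\frac{v(x+\Delta)}{v(x)}\le e^{(b+\delta)\Delta},\qquad x_0\le x\le L-x_0 .
$$
With \eqref{eq:harnack} and monotonicity, this proves the lemma for $0\le x+z\le L$. The case $x+z<0$ is trivial. For $x+z>L$, use $v\le1\le Cv(L)$, which follows from \eqref{eq:harnack}.
\end{proof}

Fix $\delta\in(0,\eta]$ with $(1+\eta)(b-\delta)\ge b+\delta$. Taking $x=0$ and $x=L$ in the lemma, and using $v\le1$, we get for all $z\in\dR$,
\begin{equation}\label{eq:two}
v(z)\le Cv(0)e^{(b+\delta)z},\qquad v(L+z)\le Ce^{(b-\delta)z}.
\end{equation}
Consider the defect
$$q=\Lambda_\tau v-v\ge0.$$
For numbers $a_i\in[0,1]$ with sum $\Sigma$, we have $\Sigma-1+\prod_i(1-a_i)\le\min(\Sigma,\Sigma^2)\le\Sigma^{1+\eta}$. So Lemma \ref{le:apriori} and \eqref{H1} give
\begin{equation}\label{eq:q}
q\le Cv^{1+\eta}\quad\text{on }[0,L].
\end{equation}
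Outside $[0,L]$ we use $q\le\Lambda_\tau v$. With \eqref{eq:two}, we obtain
\begin{equation}\label{eq:qdom}
q(x)\le Cv(0)e^{bx-\delta|x|}\quad(x<0),\qquad q(L+z)\le Ce^{bz-\delta|z|}\quad(z\ge-L).
\end{equation}

\begin{lemma}\label{le:branch}
For all small $\tau$, $\omega L\le2\pi$.
\end{lemma}

\begin{proof}
Suppose that $\omega L>2\pi$ along a sequence $\tau\downarrow0$. Then $J=[0,3\pi/(2\omega)]$ is contained in $[0,3L/4]$. By \eqref{eq:two} and \eqref{eq:q}, $q/v=o(\omega^2)$ uniformly on $J$. So $w(x)=e^{-b_\tau x}v(x)$ satisfies
$$
w(x)\ge\big(1+\sigma^2\omega^2/2+o(\omega^2)\big)\,\dE w(x+S_1^\tau),\qquad x\in J .
$$
Fix $t\ge1$ and iterate $n=\lfloor t/(\sigma\omega)^2\rfloor$ times. Let $J'$ be the middle third of $J$. Since $0<\inf_{J'}w<\infty$, we find
$$
1\ge e^{t/2+o(1)}\inf_{x\in J'}\dP\big(x+S_j^\tau\in J\text{ for all }j\le n,\ x+S_n^\tau\in J'\big).
$$
The steps have variance tending to $\sigma^2$ and bounded third moments, so the invariance principle applies. Consider a standard Brownian motion started in the middle third of $[0,3\pi/2]$. The probability that it stays in this interval up to time $t$ and ends in the middle third is at least $c'e^{-2t/9}$, for an absolute constant $c'>0$. Hence $1\ge c'e^{t/2-2t/9}$, which is false for large $t$.
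\end{proof}

\subsection{Matching the two ends}

For $\zeta=r_\tau+i\omega$, Fubini's Theorem gives
$$\int_\dR e^{-\zeta x}q(x)\,dx=(m_\tau(\zeta)-1)\int_\dR e^{-\zeta x}v(x)\,dx=0.$$
Put
$$
\alpha_\tau(x)=e^{-r_\tau x}\frac{q(x)}{v(0)}\IND(x<0),\qquad\beta_\tau(z)=e^{-r_\tau z}q(L+z)\IND(z\ge-L).
$$
The identity becomes
\begin{equation}\label{eq:match}
v(0)\int e^{-i\omega x}\alpha_\tau(x)\,dx=-e^{-r_\tau L-i\omega L}\int e^{-i\omega z}\beta_\tau(z)\,dz .
\end{equation}
By \eqref{eq:qdom}, both $\alpha_\tau$ and $\beta_\tau$ are bounded by $Ce^{-\delta|\cdot|/2}$.

From any sequence $\tau\downarrow0$, extract a subsequence along which $v/v(0)\to g$ and $v(L+\cdot)\to G$ pointwise. By \eqref{eq:two} and (b), we have a.e.\ $G=F_0G$ and
$$
\alpha_\tau(x)\to\alpha(x)=e^{-bx}\Lambda_0g(x)\IND(x<0),\qquad\beta_\tau(z)\to\beta(z)=e^{-bz}(\Lambda_0G-F_0G)(z).
$$
Since $g\ge1$ on $[0,\infty)$, $\alpha$ is positive just to the left of $0$. Since $G\ge p/2$ on $(0,\infty)$ and $\dP(N\ge2)>0$, $\beta(z)$ is positive for large $z$. Let $|\alpha|=\int\alpha>0$ and $\bar\alpha=|\alpha|^{-1}\int x\alpha(x)\,dx$, and define $|\beta|$ and $\bar\beta$ likewise.

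The first integral in \eqref{eq:match} equals $\int\alpha_\tau-i\omega\int x\alpha_\tau(x)\,dx+O(\omega^2)$. By dominated convergence, it has modulus $|\alpha|+o(1)$ and argument $-\omega(\bar\alpha+o(1))$. The same holds for the second integral, with $\beta$ in place of $\alpha$. Comparing arguments in \eqref{eq:match},
$$
\omega\big(L+\bar\beta-\bar\alpha+o(1)\big)\in\pi+2\pi\dZ .
$$
By Lemma \ref{le:branch}, this number equals $\pi$ for small $\tau$. Thus $L=\pi/\omega+\bar\alpha-\bar\beta+o(1)$, and $r_\tau L=bL+o(1)$. Comparing moduli and using \eqref{eq:root}, we conclude that
\begin{equation}\label{eq:const}
v(0)\,e^{\kappa_*/\sqrt\tau}\longrightarrow\frac{|\beta|e^{b\bar\beta}}{|\alpha|e^{b\bar\alpha}}\in(0,\infty).
\end{equation}
Every sequence has such a subsequence, so the first assertion of Theorem \ref{th:BRW} is proved.

\subsection{Identification of the limit}

Assume now that the walk is non-lattice. The numerator in \eqref{eq:const} does not change when $G$ is translated. It therefore remains to show that $G^+$ is unique up to translation, and that $g(x)=U(x)e^{bx}$ for $x\ge0$.

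\paragraph{Step one: the function $G$.}
Taking right limits, $G^+=F_0G^+$ everywhere. Hence $\varphi(t)=1-G^+(b^{-1}\log t)$ solves
$$\varphi(t)=\dE\prod_i\varphi(tT_i),\qquad T_i=e^{bX_i}.$$
This function is non-increasing, $\varphi(0+)=1$ by \eqref{eq:two}, and $0<\varphi(t)<1$ for $0<t<1$ by \eqref{eq:harnack}. By Alsmeyer, Biggins and Meiners \cite[Theorem 2.2]{ABM}, such a solution is unique up to a scaling of $t$, provided that:
\begin{itemize}
\item the $T_i$ are not concentrated on a geometric progression $\{r^n:n\in\dZ\}$;
\item $\dE\sum_iT_i=1<\dE\sum_iT_i^s$ for $0\le s<1$, and the last mean is finite for some such $s$;
\item the equation $M\stackrel d=\sum_iT_iM_i$, with $M_i$ independent copies of $M$, has a finite non-negative solution other than $0$.
\end{itemize}
The first two conditions follow from our assumptions. For the third, one takes the limit of the derivative martingale. Under \eqref{H2}, it is non-zero as soon as $\sum_iT_i$ is in $L\log^2L$ and $\sum_iT_i\log_+(1/T_i)$ is in $L\log L$ \cite[Appendix A]{Aid}. Both follow from \eqref{H1}.

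\paragraph{Step two: the function $g$.}
By \eqref{eq:q}, \eqref{eq:harnack} and Lemma \ref{le:basic}, $q(x)/v(0)\to0$ for each $x\ge0$. So (b) gives $\Lambda_0g\le g\le\Lambda_0g^+$ on $[0,\infty)$. Taking right limits, $w(x)=e^{-bx}g^+(x)$ satisfies
$$w(x)=\dE w(x+S_1),\qquad x\ge0.$$
It vanishes on $(-\infty,0)$, and it grows subexponentially by Lemma \ref{le:apriori}.

Let $H_-<0$ and $H_+\ge0$ be the first strict descending and weak ascending ladder heights of $(S_n)$. Their laws satisfy the Wiener-Hopf factorization \cite[Chapter XII]{Feller}
$$
\delta_0-P_{S_1}=(\delta_0-P_{H_+})*(\delta_0-P_{H_-}).
$$
Taking Fourier transforms shows that $H_+$ is non-lattice. It has an exponential moment, because $\dP(H_+>x)=\int_{[0,\infty)}\dP(S_1>x+y)\,dU(y)$ and $U$ grows linearly.

Set $k(x)=w(x)-\dE w(x+H_-)$. On $[0,\infty)$, this function is right-continuous and locally bounded, and it is non-negative by optional stopping. The factorization gives $k(x)=\dE k(x+H_+)$ for $x\ge0$. By the Lau-Rao Theorem \cite{LR}, a non-negative locally integrable solution of this equation, with $H_+\ge0$ non-lattice, is a.e.\ constant. So $k$ is constant on $[0,\infty)$. Iterating $w=k+\dE w(\cdot+H_-)$ then gives $w=kU$ there.

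Finally, the jumps of $U$ are at most $1$, so $0\le(g^+-g)(x)\le ke^{bx}\IND(x\ge0)$. Also $g^+-g\le\Lambda_0(g^+-g)$ on $[0,\infty)$. By (a), $g=g^+$. Since $g(0)=U(0)=1$, we get $k=1$. This completes the proof. \qed

\appendix
\section{Appendix}

We prove the regularity property of $\cE$ used in Section \ref{sec:spec}. It relies only on the fact that $V$ decreases to $0$.

\begin{lemma}\label{le:shift}
For every $c>0$, $\cE(\ell+c)\sim\cE(\ell)$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
The function $\cE$ is non-increasing, and $\cE(\ell)\le4\pi^2/\ell^2+V(\ell/2)\to0$. Let $E=\cE(\ell+c)$, with normalized minimizer $\phi$. Fix $M>0$. Define $\tilde\phi\in H_0^1(0,\ell)$ by keeping $\phi$ on $[0,\ell-M]$ and compressing $[\ell-M,\ell+c]$ affinely onto $[\ell-M,\ell]$. By the Cauchy-Schwarz inequality, $\phi^2\le(M+c)E$ on $[\ell-M,\ell+c]$. Hence
$$
\int\tilde\phi'^2\le\Big(1+\frac cM\Big)\int\phi'^2,\qquad\int V\tilde\phi^2\le\int V\phi^2+V(\ell-M)(M+c)^2E,
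$$
and $\int\tilde\phi^2\ge1-(M+c)^2E$. So $\limsup\cE(\ell)/\cE(\ell+c)\le1+c/M$, and we let $M\to\infty$.
\end{proof}

\end{document}
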